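# Universal energy growth of nonlinear oscillators with many degrees of freedom driven by white or colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a frictionless oscillator with $d$ degrees of freedom, confined by a polynomial potential of degree $2n\ge4$ and driven by an additive random force. The unforced motion may be integrable, chaotic or mixed. For Ornstein-Uhlenbeck noise of amplitude $D$ and correlation time $\tau$, we prove that the energy is of order $\min\{Dt,(Dt/\tau^2)^{n/(2n-1)}\}$. Both tails of its distribution are bounded, uniformly as $\tau\to0$. The anomalous exponents found by Mallick and Marcq for $d=1$ therefore hold in every dimension. The mean time spent at low energies is finite if and only if $d(n+1)>4n-2$. The limiting distribution of the energy is obtained for every potential when the noise is white, and for ergodic motion when it is colored.

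## 1 Introduction

A mechanical system that is shaken at random and cannot dissipate energy heats up without bound. A basic model of this effect is Newton's equation with a confining potential $U$ and a random force $\mathcal F$:

$$\ddot x=-\nabla U(x)+\mathcal F(t),\qquad x\in\mathbb R^d. \tag{1}$$

Mallick and Marcq [1] studied the case $d=1$, $U\sim x^{2n}/2n$. For white noise, they found that the energy grows linearly and calculated its probability distribution function (PDF). For Ornstein-Uhlenbeck noise, a self-consistent argument gave the slower law $E\sim t^{n/(2n-1)}$. They later obtained the corresponding PDF by second-order averaging [2], and Mallick treated general power-law spectra [3]. These calculations are formal, and they use the energy-angle coordinates of a single oscillator.

For $d\ge2$ such coordinates are usually unavailable. Diffusion equations for the energy of driven systems have been derived by assuming ergodic motion [4,5], but a generic Hamiltonian system is neither integrable nor ergodic [6]. Rigorous averaging theorems [7,8] concern the limit of weak noise, and the long-time results of [9,10] concern forces that are uncorrelated in time. We know of no earlier determination of the colored-noise exponents for general potentials in several dimensions.

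In this work, we prove that these exponents depend neither on $d$ nor on the nature of the unforced motion. White noise is treated first, by an elementary virial argument (Section 2). Our main result is Theorem 2 of Section 3, which gives two-sided estimates for colored noise, uniformly in the correlation time. It implies a recurrence criterion and determines, up to constant factors, the crossover function introduced in [1]. Under an additional ergodicity hypothesis we also calculate the limiting PDF. Table 1 collects the results.

The proof replaces averaging by the heat kernel methods of Nash [11], Davies [12] and Grigor'yan [13]. We use the forward-backward martingales of Lyons and Zheng [14], as Takeda did for symmetric diffusions [15]. We also use a coupling by change of measure of the type found in [16], and the idea, familiar from [17], that overlapping transition probabilities force a Markov chain to spread. The new point is that two estimates, neither sensitive to chaos, give the same time scale. One comes from an exact adiabatic variable and the other from the action of the noise during a single oscillation.

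## 2 The oscillator with additive white noise

Throughout, $U$ is a polynomial on $\mathbb R^d$ of degree $2n$, $n\ge2$, whose leading homogeneous part $U_0$ is positive away from the origin. Examples are finite $\phi^4$ chains and quartic Fermi-Pasta-Ulam chains with fixed ends. We fix the additive constant by $\min U=1$. The motion starts from an arbitrary point $z_0$ of phase space.

We write $z=(x,v)$, $E=\frac12|v|^2+U(x)$ and $A=v\cdot\nabla_x-\nabla U\cdot\nabla_v$. The symbol $\asymp$ means that a ratio lies between two positive constants; thus $E\asymp1+|v|^2+|x|^{2n}$. Two exponents will recur:

$$m=\frac{d(n+1)}{2n},\qquad \gamma=\frac n{2n-1}. \tag{2}$$

The region $\{E\le y\}$ has volume at most $Cy^m$.

In this section $\mathcal F\,dt=\sqrt D\,dW$, where $W$ is a standard Brownian motion in $\mathbb R^d$. The generator is $L_0=A+\frac D2\nabla_v^2$.

### 2.1 Equipartition

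Since $2nU-x\cdot\nabla U$ has degree less than $2n$,

$$A(x\cdot v)=(n+1)|v|^2-2nE+O(E^{1-1/2n}). \tag{3}$$

This is the virial theorem. It fixes the mean kinetic energy on every orbit of high energy, whether or not that orbit explores its energy shell. We use $x\cdot v$ as a corrector, a standard device for anharmonic oscillators (see, e.g., [18]).

### 2.2 The limiting PDF

**Theorem 1.** *As $t\to\infty$, the variable $(n+1)E_t/(nDt)$ converges in law, with all its moments, to a Gamma variable of shape $m$ and unit scale. In this sense,*

$$P_t(E)\simeq\frac1{\Gamma(m)E}\left(\frac{(n+1)E}{nDt}\right)^m\exp\left(-\frac{(n+1)E}{nDt}\right). \tag{4}$$

*Proof.* For integers $k\ge1$,

$$L_0E^k=\tfrac12Dk\,E^{k-2}\big(dE+(k-1)|v|^2\big).$$

By induction, $\langle E_t^k\rangle=O(t^k)$. Set

$$F_k=E^k-\frac{Dk(k-1)}{2(n+1)}\,(x\cdot v)E^{k-2}=E^k+O(E^{k-1}).$$

From Eq. (3),

$$L_0F_k=\frac{nD}{n+1}\,k(m+k-1)E^{k-1}+O(E^{k-1-1/2n}), \tag{5}$$

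with no error term when $k=1$. Taking expectations and integrating in time, a second induction gives

$$\langle E_t^k\rangle\sim\Big(\frac{nDt}{n+1}\Big)^k\frac{\Gamma(m+k)}{\Gamma(m)}.$$

These moments determine the Gamma law. ∎

For $d=1$, Eq. (4) is the distribution found in [1].

## 3 The oscillator with additive colored noise

The force is now a stationary Ornstein-Uhlenbeck process $\eta$ with $d$ independent components:

$$\dot x=v,\qquad \dot v=-\nabla U(x)+\eta,\qquad \tau\,d\eta=-\eta\,dt+\sqrt D\,dW. \tag{6}$$

### 3.1 Scaling analysis

At energy $E$, the typical frequency is $\omega\sim E^{(n-1)/2n}$. The noise spectrum at that frequency equals $D/(1+\omega^2\tau^2)$. This suggests that the energy $E$ is reached when $Dt$ is comparable to

$$T(E)=E+\tau^2E^{1/\gamma}. \tag{7}$$

We therefore define $E_*(t)$ by $T(E_*(t))=Dt$, so that

$$E_*(t)\asymp\min\{Dt,\ (Dt/\tau^2)^\gamma\}. \tag{8}$$

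This argument is only heuristic. For $d\ge2$ the motion may have slow components, which couple to the noise much more strongly than those of frequency $\omega$. Its conclusion is nevertheless correct.

**Theorem 2.** *Fix $U$, $D$, $z_0$ and $\tau_0>0$. There are constants $c,C>0$ such that, for all $\tau\in(0,\tau_0]$, $t\ge1$, $y>0$ and all Borel sets $\Lambda\subset\mathbb R^{2d}$,*

$$\big\langle\exp\big(c\,T(E_t)/t\big)\big\rangle\le C, \tag{9}$$

$$\mathbb P(E_t\le y)\le C\,\big(y/E_*(t)\big)^m, \tag{10}$$

$$\mathbb P(z_t\in\Lambda)\le C\,\big(|\Lambda|/E_*(t)^m\big)^{1/2}. \tag{11}$$

*Consequently, for each $k>0$ and each coordinate $i$, uniformly in $t$ and $\tau$,*

$$\langle E_t^k\rangle\asymp E_*(t)^k,\qquad\langle v_i^2\rangle\asymp E_*(t),\qquad\langle x_i^2\rangle\asymp E_*(t)^{1/n}. \tag{12}$$

The proof occupies Sections 3.2–3.5, where all constants are independent of $\tau\le\tau_0$. The rescaling $x\to\sqrt D\,x$ preserves our class of potentials, so we take $D=1$ in the proofs. We shall use the inequalities $KT(E)\le T(KE)\le K^2T(E)$ for $K\ge1$. They imply $E_*(Kt)\le KE_*(t)$.

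### 3.2 Time reversal and an adiabatic variable

The process $Y=(z,\eta)$ is Markovian, with semigroup $P_t$ and generator

$$L=A+\eta\cdot\nabla_v+S,\qquad S=\frac1{2\tau^2}\nabla_\eta^2-\frac1\tau\,\eta\cdot\nabla_\eta .$$

Let $\nu$ be the stationary law of $\eta$, which is Gaussian with variance $1/2\tau$ in each component. Let $\mu=dz\,\nu(d\eta)$. Densities, the norm $\|\cdot\|$ and the scalar product $(\cdot,\cdot)$ refer to $\mu$. We put $\Theta(x,v,\eta)=(x,-v,\eta)$.

For a given noise path, the flow exists for all times because $|d\sqrt E/dt|\le|\eta|$. It preserves volume and is reversed by $\Theta$. Since $\eta$ is reversible, $\mu$ is invariant. Moreover, when $Y_0$ is distributed according to the infinite measure $\mu$, the path $\hat Y_r=\Theta Y_{t-r}$, $0\le r\le t$, has the same distribution as $Y$. Densities therefore evolve by the adjoint $P_t^*=\Theta P_t\Theta$, which is a contraction in every $L^p(\mu)$.

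With $\mathcal I(f)=\|\nabla_\eta f\|^2/2\tau^2$, we have

$$\|f\|^2-\|P_t^*f\|^2=2\int_0^t\mathcal I(P_r^*f)\,dr. \tag{13}$$

Indeed, the fields $\partial_{\eta_i}$ and their first two commutators with the drift span all directions. Hence $P_tf$ is smooth for $f\in C_c^\infty$, by Hörmander's theorem [19]. Itô's formula for the bounded martingale $P_{t-r}f(Y_r)$, integrated over $\mu$, gives (13) for $P_t$. The identity extends to $L^2$ by density and to $P_t^*$ by conjugation with $\Theta$. We also recall the Gaussian Poincaré inequality

$$\Big\|f-\int f\,d\nu\Big\|^2\le\tau\,\mathcal I(f). \tag{14}$$

The combination $E-x\cdot\eta$, which appears at leading order in the change of variables of [2], is exactly conserved when $\eta$ is frozen. To make it positive, define

$$G=E-x\cdot\eta+c_1(1+|\eta|^2)^\gamma,\qquad Q=G^{1/2\gamma}. \tag{15}$$

For $c_1$ large, Young's inequality gives $G\asymp E+|\eta|^{2\gamma}$. Then

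$$|\nabla_\eta G|\le|x|+C(1+|\eta|)^{1/(2n-1)}\le CG^{1/2n}.$$

Thus $(A+\eta\cdot\nabla_v)Q=0$ and $|\nabla_\eta Q|\le C$. Our distance from rest will be the $\Theta$-invariant function

$$R=\sqrt E+\tau Q,\qquad R^2\asymp T(E)+\tau^2|\eta|^2. \tag{16}$$

For $\sigma>0$, put $\|f\|_{[\sigma]}^2=\int e^{R^2/\sigma}f^2\,d\mu$. This norm decreases with $\sigma$.

**Lemma 1.** *There is a constant $\kappa$ such that, for all $\sigma,t>0$,*

$$\|P_t^*f\|_{[\sigma+\kappa^2t]}^2\le(1+\kappa^2t/\sigma)^{1/2}\,\|f\|_{[\sigma]}^2. \tag{17}$$

*Proof.* Let $\zeta=v/(2\sqrt E)$, so that $d\sqrt E/dt=\zeta\cdot\eta$. The vector $\beta=\zeta+\nabla_\eta Q$ is bounded by a constant $\kappa$. Regard $\mathcal M=\int_0^t\beta(Y_r)\cdot dW_r$ as a functional of the path $Y$, and let $\hat{\mathcal M}$ be the same functional of $\hat Y$. Itô's formula and the relation $\eta\,dr=dW-\tau\,d\eta$ give

$$R(Y_t)-R(Y_0)=\mathcal M+\tau\int_0^tSQ(Y_r)\,dr-\tau\int_0^t\zeta(z_r)\cdot d\eta_r .$$

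The last term is a Stieltjes integral, since $\zeta(z_r)$ is $C^1$ in $r$.

Now replace $Y$ by $\hat Y$. The left side changes sign. The first integral is unchanged, and so is the second, because both $\zeta$ and the orientation are reversed. Subtracting the two identities,

$$R(Y_t)-R(Y_0)=\tfrac12(\mathcal M-\hat{\mathcal M}). \tag{18}$$

For any real $\theta$ and any starting point, $\langle e^{\theta\mathcal M}\rangle\le e^{\kappa^2\theta^2t/2}$. For $f,g\ge0$, the Cauchy-Schwarz inequality and time reversal then yield

$$\big(g,e^{\theta R}P_te^{-\theta R}f\big)=\big\langle g(Y_0)e^{-\theta\mathcal M/2}\,f(Y_t)e^{\theta\hat{\mathcal M}/2}\big\rangle_\mu\le e^{\kappa^2\theta^2t/2}\|g\|\,\|f\|.$$

Conjugating with $\Theta$, we obtain

$$\int e^{2\theta R}(P_t^*f)^2d\mu\le e^{\kappa^2\theta^2t}\int e^{2\theta R}f^2d\mu .$$

Multiply by $e^{-(\sigma+\kappa^2t)\theta^2}$ and integrate over $\theta$. Since $\int e^{2\theta R-\sigma\theta^2}d\theta=\sqrt{\pi/\sigma}\,e^{R^2/\sigma}$, this gives (17). ∎

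### 3.3 Spreading during one oscillation

We next show that the noise spreads the distribution in every direction of phase space. For $\lambda\ge1$, define

$$|z|_\lambda=\max\{|x|/\lambda,\ |v|/\lambda^n\},\qquad B_\lambda=\{|z|_\lambda\le1\},$$

$$\omega=\lambda^{n-1},\qquad s=c_0/\omega,\qquad T_\lambda=T(\lambda^{2n})=\lambda^{2n}(1+\tau^2\omega^2),\qquad\varepsilon_\lambda=(s/T_\lambda)^{1/2}.$$

Here $c_0\le1$ is a small constant that depends on $U$. Let $\Xi=\tau|\eta_0|+\sup_{r\le1}|W_r|$.

**Lemma 2.** *Let $q>1$, $z\in B_\lambda$ and $|a|_\lambda\le\varepsilon_\lambda$. For every $\eta_0$, every $t\ge s$ and every $F\ge0$,*

$$\big\langle F(Y_t)\,\mathbf 1_{\Xi\le\lambda^n}\big\rangle_{z,\eta_0}\le C_q\,\big(P_tF^q(z+a,\eta_0)\big)^{1/q}. \tag{19}$$

*Proof.* From Eq. (6),

$$\int_0^r\eta\,dr'=\frac1\tau\int_0^re^{-(r-r')/\tau}(\tau\eta_0+W_{r'})\,dr',$$

which is at most $\Xi$ in norm for $r\le1$. Suppose that $\Xi\le\lambda^n$. As long as $r\le s$ and the trajectory remains in $B_{2\lambda}$, we have $|x_r|\le\lambda(1+2^nc_0)$ and $|v_r|\le\lambda^n(2+Cc_0)$. For $c_0$ small, it therefore cannot leave $B_{2\lambda}$ before time $s$.

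Write $a=(a_x,a_v)$. Let $p(r)$ be the polynomial of degree at most five with

$$p(0)=a_x,\qquad\dot p(0)=a_v,\qquad\ddot p(0)=\nabla U(x)-\nabla U(x+a_x),\qquad p(s)=\dot p(s)=\ddot p(s)=0.$$

On $[0,s]$, $|p^{(j)}|\le C\varepsilon_\lambda\lambda\omega^j$ for $j\le3$. Set

$$k_r=\ddot p(r)+\nabla U(x_r+p(r))-\nabla U(x_r),$$

so that $k_0=k_s=0$. The path $(x+p,\,v+\dot p,\,\eta+k)$ starts at $(z+a,\eta_0)$ and meets $Y$ at time $s$. It solves (6) with $dW$ replaced by $dW+h\,dr$, where $h=k+\tau\dot k$ is adapted.

For $|x|\le C\lambda$, the second and third derivatives of $U$ are $O(\omega^2)$ and $O(\omega^2/\lambda)$. While $z_r\in B_{2\lambda}$, it follows that $|h|\le C\varepsilon_\lambda\lambda\omega^2(1+\tau\omega)$. Switch $h$ off at time $s$, or at the exit from $B_{2\lambda}$ if this comes first. Then

$$\int|h|^2dr\le C\varepsilon_\lambda^2\,\omega^2T_\lambda\,s\le C.$$

Let $Y'$ be the solution from $(z+a,\eta_0)$ driven by $W+\int h$. On the event $\Xi\le\lambda^n$, $Y'_t=Y_t$ for all $t\ge s$. The Girsanov density $Z=\exp(-\int h\cdot dW-\frac12\int|h|^2)$ has bounded moments of every real order, and $\langle ZF^q(Y_t')\rangle=P_tF^q(z+a,\eta_0)$. Hölder's inequality gives (19). ∎

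Because the coupling lasts for only one oscillation, the instability of chaotic orbits has no time to act. The next lemma turns it into an inequality of Nash type.

**Lemma 3.** *There is a constant $\lambda_c$ such that, for $\lambda\ge\lambda_c$, $0<\varepsilon\le\frac12$ and $f\in L^1\cap L^2$,*

$$\int_{z\in B_{\lambda/2}}f^2d\mu\le C\,\mathcal I(f)+C\Big(1+\frac{\varepsilon^2T_\lambda}s\Big)\big(\|f\|^2-\|P_s^*f\|^2\big)+\frac{C\,\|f\|_{L^1}^2}{\varepsilon^{2d}\lambda^{2nm}}. \tag{20}$$

*Proof.* Let $\Sigma=\{|\eta|\le\tau^{-1/2}\}$, whose $\nu$-measure is independent of $\tau$. Choose $\lambda_c$ so that $\mathbb P(\Xi>\lambda_c^n)\le1/4$ for $\eta_0\in\Sigma$. Let $y\in B_\lambda\times\Sigma$ and $|a|_\lambda\le\varepsilon_\lambda$, and let $y+a$ denote translation in $z$. Lemma 2 with $q=2$ gives, for every Borel set $\Lambda$,

$$P_s(y,\Lambda)\le\tfrac14+C\,P_s(y+a,\Lambda)^{1/2}.$$

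Hence $P_s(y,\Lambda^c)+P_s(y+a,\Lambda)\ge c$ for all $\Lambda$. In other words, the minimum of the measures $P_s(y,\cdot)$ and $P_s(y+a,\cdot)$ has mass at least $c$.

Put $g=P_s^*f$ and $\mathcal V(y)=\int P_s(y,dy')\,(f(y)-g(y'))^2$. Expanding the square shows that

$$\int\mathcal V\,d\mu=\|f\|^2-\|P_s^*f\|^2 .$$

Integrate the inequality

$$(f(y+a)-f(y))^2\le2(f(y)-g(y'))^2+2(f(y+a)-g(y'))^2$$

over $y'$ with respect to the minimum measure. This gives $c\,(f(y+a)-f(y))^2\le2\mathcal V(y)+2\mathcal V(y+a)$. Since $\mu$ is invariant under translations in $z$,

$$\int_{B_\lambda\times\Sigma}(f(y+a)-f(y))^2d\mu\le C\big(\|f\|^2-\|P_s^*f\|^2\big). \tag{21}$$

A translation with $|a|_\lambda\le\varepsilon$ splits into $\lceil\varepsilon/\varepsilon_\lambda\rceil$ steps of the preceding kind. These stay in $B_\lambda$ if the starting point is in $B_{\lambda/2}$. For such $a$, (21) therefore holds on $B_{\lambda/2}\times\Sigma$ with an extra factor $C(1+\varepsilon^2T_\lambda/s)$.

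Let $\tilde f(z)$ be the $\nu$-average of $f$ over $\Sigma$. Let $\tilde f_\varepsilon(z)$ be the average of $\tilde f(z+a)$ over $|a|_\lambda\le\varepsilon$, a set of volume $c\,\varepsilon^{2d}\lambda^{2nm}$. We decompose

$$f=(f-\tilde f)+(\tilde f-\tilde f_\varepsilon)+\tilde f_\varepsilon .$$

The squared norms of these three terms on $\{z\in B_{\lambda/2}\}$ are bounded by the three terms of (20). The first bound follows from (14), the second from the translation estimate and Jensen's inequality, and the third from $\|\tilde f_\varepsilon\|^2\le\|\tilde f_\varepsilon\|_{L^\infty}\|\tilde f_\varepsilon\|_{L^1}$. ∎

### 3.4 A self-consistent estimate

Lemmas 1 and 3 involve the same time scale $T(E)$. We can therefore combine them in an estimate that reproduces itself when time is doubled.

**Lemma 4.** *Fix $M\ge2\kappa^2$. Suppose that $t_0\ge1$, $\|f\|_{L^1}\le\alpha$ and $\|f\|_{[Mt_0]}^2\le\alpha^2E_*(t_0)^{-m}$. Then, with $C$ independent of $t_0$, $\alpha$ and $f$,*

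$$\|P_{t-t_0}^*f\|_{[Mt]}^2\le C\alpha^2E_*(t)^{-m},\qquad t\ge t_0. \tag{22}$$

*Proof.* Take $\alpha=1$. Write $f_t=P_{t-t_0}^*f$, $N(t)=\|f_t\|^2$ and $J(t)=\|f_t\|_{[Mt]}^2$. The function $N$ is nonincreasing, and $N\le J$.

For $t\le t'\le2t$, Lemma 1 gives $\|f_{t'}\|_{[3Mt/2]}^2\le2J(t)$. For any $K\ge1$, it follows that

$$\int_{R^2>KMt}f_{t'}^2\,d\mu\le2e^{-2K/3}J(t),\qquad J(2t)\le e^{K/2}N(2t)+2e^{-K/6}J(t). \tag{23}$$

Choose $\lambda^{2n}=C_KE_*(t)$, with $C_K$ so large that $\lambda\ge\lambda_c$ and that $R^2\le KMt$ implies $z\in B_{\lambda/2}$. This is possible by (16), and it gives $T_\lambda\le C_K^2t$.

Apply Lemma 3 to $f_{t'}$ and average over $t'\in[t,2t]$. By (13) and the monotonicity of $N$,

$$\int_t^{2t}\mathcal I(f_{t'})\,dt'\le\tfrac12N(t),\qquad\int_t^{2t}\big(N(t')-N(t'+s)\big)\,dt'\le sN(t).$$

The second inequality cancels the factor $1/s$ in (20). Since $N(2t)$ is at most the average of $N$ over $[t,2t]$, we find, with a new constant $C_K$,

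$$N(2t)\le\Big[2e^{-2K/3}+C_K\Big(\varepsilon^2+\frac1t\Big)\Big]J(t)+\frac{C_K}{\varepsilon^{2d}E_*(t)^m}.$$

Inserting this in (23) and enlarging $C_K$ again,

$$J(2t)\le\Big[4e^{-K/6}+C_K\Big(\varepsilon^2+\frac1t\Big)\Big]J(t)+\frac{C_K}{\varepsilon^{2d}E_*(t)^m}. \tag{24}$$

Choose first $K$, then $\varepsilon$, then $t_1\ge1$, so that the bracket is at most $2^{-m-1}$ for $t\ge t_1$. As $E_*(2t)\le2E_*(t)$,

$$E_*(2t)^mJ(2t)\le\tfrac12E_*(t)^mJ(t)+C,\qquad t\ge\max(t_0,t_1).$$

On the interval $[t_0,2\max(t_0,t_1)]$, Lemma 1 bounds $E_*^mJ$ by a constant. Iteration proves (22). ∎

### 3.5 Time-asymptotic behavior of observables

We now prove Theorem 2. Lemma 4 requires an initial density, so we first show that the law of $Y_1$ has a suitable one. Let $\hat\rho=P_1^*\mathbf 1_{|z-z_0|\le1}$, which lies between 0 and 1. We claim that, for $F\ge0$,

$$\langle F(Y_1)\rangle\le C\Big(\int F^{3/2}\hat\rho\,d\mu\Big)^{2/3}. \tag{25}$$

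Take $q^2=3/2$ and $\lambda_k=2^k\lambda_0$, where $\lambda_0\ge1$ and $z_0\in B_{\lambda_0}$. Partition the sample space according to the smallest $k\ge0$ for which $\Xi\le\lambda_k^n$. The $k$-th event has probability $p_k\le Ce^{-c4^k}$.

Apply Hölder's inequality, then Lemma 2 to $F^q$, then Jensen's inequality in $\eta_0$. For every shift $a$ admissible at the scale $\lambda_k$, the contribution of the $k$-th event is at most

$$C\,p_k^{1-1/q}\Big(\int P_1F^{3/2}(z_0+a,\eta)\,\nu(d\eta)\Big)^{2/3}.$$

The admissible shifts with $|a|\le1$ fill a volume of at least $c\,2^{-Ck}$. For one of them, the integral is therefore at most $C2^{Ck}\int F^{3/2}\hat\rho\,d\mu$. Summation over $k$ proves (25).

Now put $F=g\,e^{R^2/2M}$ with $g\ge0$. Hölder's inequality and $\hat\rho^4\le\hat\rho^2$ give

$$\int F^{3/2}\hat\rho\,d\mu\le\|g\|^{3/2}\,\|\hat\rho\|_{[M/3]}^{1/2}.$$

The last factor is bounded for $M$ large, by Lemma 1, Eq. (16) and the fact that $\tau\eta$ has variance at most $\tau_0/2$. By duality, $Y_1$ has a density $\rho_1$ with $\|\rho_1\|_{[M]}\le C$. Lemma 4 then shows that the density $\rho_t$ of $Y_t$ satisfies

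$$\|\rho_t\|_{[Mt]}^2\le C\,E_*(t)^{-m},\qquad t\ge1. \tag{26}$$

Equation (11) follows from (26) by the Cauchy-Schwarz inequality. Next, $T(E)/t\ge E/E_*(t)-1$ implies $\int e^{-R^2/2Mt}d\mu\le CE_*(t)^m$. Therefore

$$\int e^{R^2/4Mt}\rho_t\,d\mu\le\|\rho_t\|_{[Mt]}\Big(\int e^{-R^2/2Mt}d\mu\Big)^{1/2}\le C,$$

which gives (9).

For (10), we may assume $y\ge1$ and $t\ge2$, the other cases being trivial. If $M$ has been chosen large enough, $f=\mathbf 1_{E\le y}$ satisfies the hypotheses of Lemma 4 with $t_0=T(y)$ and $\alpha=Cy^m$. Since $f$ is $\Theta$-invariant,

$$\|P_{t/2}f\|=\|P_{t/2}^*f\|\le Cy^mE_*(t)^{-m/2}.$$

Hence $\mathbb P(E_t\le y)=(\rho_{t/2},P_{t/2}f)\le Cy^mE_*(t)^{-m}$.

The upper bounds in (12) follow from (9), and the lower bound on $\langle E_t^k\rangle$ from (10). Finally, choose $K$ with $\mathbb P(E_t>KE_*)\le1/4$. The set $\{E\le KE_*,\ |x_i|\le\epsilon E_*^{1/2n}\}$ has volume at most $C_K\epsilon E_*^m$. By (11), its probability is below $1/4$ for small $\epsilon$. Thus $\langle x_i^2\rangle\ge cE_*^{1/n}$, and the same argument applies to $v_i$. This completes the proof of Theorem 2. ∎

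### 3.6 Return to low energies

From now on $\tau$ is fixed, unless stated otherwise. Equation (10) decays as $t^{-\gamma m}$, like the return probability of a random walk in dimension $2\gamma m=d(n+1)/(2n-1)$. The analogue of Pólya's theorem holds.

**Theorem 3.** *The mean time $\int_0^\infty\mathbb P(E_t\le y)\,dt$ is finite for every $y$ if $d(n+1)>4n-2$. Otherwise it is infinite for all large $y$.*

*Proof.* The first statement follows from (10). For the second, suppose that $\gamma m\le1$, and take $y$ so large that $f=\min(\rho_1,1)\mathbf 1_{E\le y}$ is nonzero. For every $\alpha>0$, the mean time is at least $(f,g)$, where $g=(\alpha-L)^{-1}f$.

We bound $(f,g)$ by a variational argument (compare [20]). If $\varphi$ is a smooth, compactly supported function of $Q$, then $L\varphi=L^*\varphi=S\varphi$. Since $P_t$ is a contraction, we have for all real $r$

$$0\le\big(g-r\varphi,(\alpha-L)(g-r\varphi)\big)=(f,g)-2r(f,\varphi)+r^2\big(\alpha\|\varphi\|^2+\mathcal I(\varphi)\big). \tag{27}$$

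Optimizing over $r$ and letting $\alpha\to0$, the mean time is at least $(f,\varphi)^2/\mathcal I(\varphi)$.

Take $\varphi=\chi(\log Q/\log K)$, where $\chi$ is smooth, equals 1 below 1 and vanishes above 2. We have $|\nabla_\eta Q|\le C$, and $\mu(Q\le r)\le Cr^{2\gamma m}\le Cr^2$ for $r\ge1$. Hence $\mathcal I(\varphi)\le C/\log K$. As $K\to\infty$, this tends to zero while $(f,\varphi)\to\|f\|_{L^1}>0$. ∎

The mean time is thus infinite for $d\le2$ and finite for $d\ge4$. For $d=3$, it is infinite exactly when $n\ge5$. By contrast, letting $\tau\to0$ in (10) gives a bound $Ct^{-m}$ for white noise, which is integrable for all $d\ge2$. An arbitrarily short correlation time therefore changes the answer for every oscillator with two degrees of freedom.

### 3.7 Calculation of the limiting PDF

Let $H_0=\frac12|v|^2+U_0(x)$. Let $b$ be the microcanonical average of $|x|^2$ on the shell $H_0=1$.

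**Theorem 4.** *Suppose that the flow of $H_0$ is ergodic on this shell, and let $\Delta=Db/(2\gamma^2\tau^2)$. Then $E_t^{1/\gamma}/(\Delta t)$ converges in law, with all its moments, to a Gamma variable of shape $\gamma m$ and unit scale. In this sense,*

$$P_t(E)\simeq\frac1{\gamma\,\Gamma(\gamma m)\,E}\left(\frac{E^{1/\gamma}}{\Delta t}\right)^{\gamma m}\exp\left(-\frac{E^{1/\gamma}}{\Delta t}\right). \tag{28}$$

No mixing rate is required. For $d=1$ the hypothesis is automatic, and (28) is Eq. (57) of [2].

*Proof.* Again take $D=1$; undoing the rescaling restores the factor $D$ in $\Delta$. Let $\lambda\to\infty$, with $\omega=\lambda^{n-1}$ and $\delta=\lambda^{1-2n}$. Define

$$\rho_t^\lambda(x,v,\eta)=\lambda^{2nm}\rho_{t/\delta^2}(\lambda x,\lambda^nv,\eta),\qquad g_t^\lambda=\frac{\nabla_\eta\rho_t^\lambda}{2\tau\delta}.$$

Let $H_\lambda$ and $A_\lambda$ be the energy and the Liouville operator for the potential $\lambda^{-2n}U(\lambda x)$, and let $A_0$ correspond to $U_0$. For test functions $F$, Dynkin's formula reads

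$$\delta^2\frac d{dt}(F,\rho_t^\lambda)=\omega\big((A_\lambda+\delta\,\eta\cdot\nabla_v)F,\rho_t^\lambda\big)-\frac\delta\tau\big(\nabla_\eta F,g_t^\lambda\big). \tag{29}$$

By (26) and (13), $\rho^\lambda$ and $g^\lambda$ are bounded in $L^2(dt\,d\mu)$ on compact time intervals in $(0,\infty)$. Along a subsequence they converge weakly to $f$ and $g$. By (14), $f$ does not depend on $\eta$. By (9), for almost every $t$, $f_t$ is a probability density with $\int e^{cH_0^{1/\gamma}/t}f_t\,dz\le C$. Put $j=\int g\,d\nu$.

We use three test functions in (29), and take limits in the sense of distributions in $t$.

(i) Take $F=F(z)\in C_c^\infty$ and divide by $\omega$. This gives $(A_0F,f_t)=0$, so $f_t$ is invariant under the flow. By ergodicity and homogeneity, $f_t=\psi_t(H_0)$.

(ii) Take $F=\varphi(H_\lambda-\delta\,x\cdot\eta)$ with $\varphi\in C_c^\infty(\mathbb R)$. The term proportional to $\omega$ vanishes identically. Moreover, $F$ and $\nabla_\eta F/\delta$ converge in $L^2(\mu)$ to $\varphi(H_0)$ and $-x\varphi'(H_0)$. Hence

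$$\frac d{dt}\big(\varphi(H_0),f_t\big)=\frac1\tau\big(x\,\varphi'(H_0),j_t\big). \tag{30}$$

(iii) Take $F=\eta\cdot k(z)$ with $k\in C_c^\infty(\mathbb R^{2d};\mathbb R^d)$. Gaussian integration by parts gives $\int\eta\rho^\lambda d\nu=\delta\int g^\lambda d\nu$. Dividing (29) by $\omega\delta$ and using $\omega\to\infty$, we find

$$(A_0k,j_t)=-\frac1{2\tau}(\nabla_v\cdot k,f_t). \tag{31}$$

To eliminate $j$, let $x(r;z)$ be the position along the flow of $H_0$. For $\ell>0$, put

$$\ell_z=\ell H_0(z)^{-(n-1)/2n},\qquad k_\ell(z)=-\int_0^{\ell_z}\Big(1-\frac r{\ell_z}\Big)x(r;z)\,dr .$$

Then $A_0k_\ell=x-\bar x_\ell$, where $\bar x_\ell$ is the time average of $x$ over $[0,\ell_z]$. Since $U_0$ is even, the microcanonical mean of $x$ vanishes. By the mean ergodic theorem, $\bar x_\ell\to0$ in $L^2$ on each shell as $\ell\to\infty$.

Because $v=A_0x$, the average of $k_\ell\cdot v$ on the shell $H_0=E$ equals that of $-(x-\bar x_\ell)\cdot x$. By homogeneity this is $-b_\ell E^{1/n}$, with $b_\ell\to b$.

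Take $\varphi$ constant near zero and $k=\varphi'(H_0)k_\ell$. With the density of states $\Omega(E)\propto E^{m-1}$, the divergence theorem gives

$$(\nabla_v\cdot k,f_t)=-b_\ell\int\psi_t\,\big(\Omega E^{1/n}\varphi'\big)'\,dE .$$

Insert this in (31), let $\ell\to\infty$ and use (30). We obtain

$$\frac d{dt}\int\varphi\,\psi_t\,\Omega\,dE=\frac b{2\tau^2}\int\psi_t\,\big(\Omega E^{1/n}\varphi'\big)'\,dE. \tag{32}$$

In the variable $X=E^{1/\gamma}$, the generator in (32) is $\Delta(X\partial_X^2+\gamma m\,\partial_X)$. We may apply (32) to $X^k$ for integers $k\ge1$. At infinity, this is justified by the exponential bound on $f_t$. Near zero, replace $X^k$ by $\epsilon^kh(X/\epsilon)$, where $h$ is smooth, vanishes near 0 and equals $X^k$ for $X\ge1$. The generator of this function is bounded on $X\le\epsilon$ uniformly in $\epsilon$, and $f_t$ has no atom at zero, so we may let $\epsilon\to0$.

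The moments of $X$ under $f_t$ thus satisfy

$$\frac d{dt}\langle X^k\rangle=\Delta\,k(k-1+\gamma m)\langle X^{k-1}\rangle,\qquad\langle X^k\rangle=O(t^k)\ \text{ as }t\to0.$$

They are those of the stated Gamma law, whatever the subsequence.

Finally, in (ii) the functions $t\mapsto(F,\rho_t^\lambda)$ have derivatives bounded in $L^2_{\rm loc}$. They therefore converge at each $t>0$, in particular at $t=1$. Also $\|F-\varphi(H_\lambda)\|\to0$ while $\|\rho_1^\lambda\|$ stays bounded. This proves convergence in law, and (9) gives convergence of the moments. ∎

Some hypothesis on the dynamics is necessary here. For $U=1+\sum_ia_ix_i^{2n}$ with $a_i>0$, the coordinates are independent. By the case $d=1$, the limit of $E_t/t^\gamma$ is proportional to

$$\sum_ia_i^{-1/(2n-1)}\,\Gamma_i^{\,\gamma},$$

where the $\Gamma_i$ are independent Gamma variables of shape $(n+1)/(4n-2)$. For $d\ge2$, the ratio of its variance to its squared mean depends on the $a_i$. With colored noise, the exponents are universal but the shape of the PDF is not.

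### 3.8 Crossover from white to colored noise

Consider a homogeneous potential and an oscillator starting from rest. Dimensional analysis [1] gives

$$\langle H_0\rangle=\tfrac12\,d\,Dt\;\Phi(u,w),\qquad u=D\tau^{2n/(n-1)}t,\qquad w=D\tau^{(3n-1)/(n-1)} .$$

Rescaling space and time sets $D=1$ without changing the potential. The conditions $\tau\le1$ and $t\ge1$ then read $w\le1$ and $u\ge w^{2n/(3n-1)}$.

Apply Theorem 2 with $U=U_0+1$. Equation (9) bounds $\langle H_0\rangle$ from above, and (11) with $\Lambda=\{H_0\le\epsilon E_*\}$ bounds it from below. Throughout this range of $(u,w)$, and with constants that depend only on $U_0$,

$$\Phi(u,w)\asymp\min\big\{1,\ u^{-(n-1)/(2n-1)}\big\}. \tag{33}$$

The crossover thus takes place at $u\asymp1$ in every dimension, and no intermediate power law separates the two regimes.

**Table 1.** Long-time behavior for $d$ degrees of freedom.

| | White noise | Colored noise |
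|---|---|---|
| $\langle E\rangle$ | $t$ | $t^{n/(2n-1)}$ |
| $\langle v_i^2\rangle$ | $t$ | $t^{n/(2n-1)}$ |
| $\langle x_i^2\rangle$ | $t^{1/n}$ | $t^{1/(2n-1)}$ |
| Limiting PDF | Eq. (4), for every $U$ | Eq. (28), for ergodic motion |
| Finite mean time at low energy | for all $d\ge2$ | if and only if $d(n+1)>4n-2$ |

The white-noise entries for $v_i$ and $x_i$ follow from Theorem 2 as $\tau\to0$.

## 4 Conclusion

The growth exponents of an undamped oscillator with additive white or Ornstein-Uhlenbeck noise depend only on the degree of the potential. The number of degrees of freedom and the presence of chaos affect the prefactors and the shape of the distribution, but not these exponents. The reason is that the upper bound uses only time reversal and the variable $E-x\cdot\eta$, while the lower bound uses only Liouville's theorem and the motion during one oscillation.

Theorems 1–3 need no dynamical hypothesis. Theorem 4 is conditional for $d\ge2$, and we know of no polynomial potential for which its hypothesis has been proved in that case. Whether $E_t/t^\gamma$ has a limiting law when regular and chaotic motions coexist remains open, as does the exact form of $\Phi$. Our coupling also requires the noise to act on every coordinate, so a chain driven at one end calls for a further argument.
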